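# Wiener–Hopf factorization solves the reduced Einstein equations: a proof without a Lax pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aniceto, Câmara, Cardoso and Rosselló proved that the canonical Wiener–Hopf factorization of a monodromy matrix yields a solution $M$ of $d(\rho\star M^{-1}dM)=0$, in both signatures. Their proof, like the shorter twistor argument, constructs a linear system and then computes its compatibility condition. We give a proof that needs neither step. We exhibit a one-form that is holomorphic on the whole spectral sphere. Up to sign, it equals $\rho\star M^{-1}dM$ at $\tau=\infty$, and it is exact at $\tau=0$. Liouville's theorem and $d^2=0$ finish the proof. We also remove the symmetry and differentiability hypotheses of the original theorem.

## 1. The theorem and its known proofs

### 1.1 Statement

Fix $\sigma=\pm1$. On the half-plane of points $q=(\rho,v)$ with $\rho>0$, let
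$$
\star d\rho=-\sigma\,dv,\qquad \star dv=d\rho .
$$
Throughout, $d$ is the exterior derivative in $(\rho,v)$ at fixed $\tau$. Put
$$
u(\tau,q)=v+\frac{\rho}{2}\Big(\frac1\tau-\sigma\tau\Big),
$$
and let $\mathcal M(u)$ be an $n\times n$ matrix function of one complex variable.

Let $\Gamma$ be a simple closed curve encircling $0$, and let $O\subset\mathbb C\setminus\{0\}$ be a connected open set containing $\Gamma$. The open sets
$$
U_+=O\cup\operatorname{int}\Gamma,\qquad U_-=O\cup\operatorname{ext}\Gamma\cup\{\infty\}
$$
cover the Riemann sphere and intersect in $O$.

**Theorem.** *Suppose that for every $q$ in an open subset $B$ of the half-plane, the function $F_q(\tau)=\mathcal M(u(\tau,q))$ is holomorphic on $O$ and has a canonical factorization*
$$
F_q=N_qX_q\quad\text{on }\Gamma,\qquad X_q(0)=I, \tag{1}
$$
*where $X_q^{\pm1}$ are bounded and holomorphic on $U_+$, and $N_q^{\pm1}$ are bounded and holomorphic on $U_-$. Set*
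$$
M(q)=N_q(\infty),\qquad X_1(q)=\partial_\tau X_q(0).
$$
*Then $M$ and $X_1$ are real-analytic on $B$, and $A=M^{-1}dM$ satisfies*
$$
\rho\star A=-\sigma\,d(\rho X_1). \tag{2}
$$
*In particular, $M$ solves the field equations*
$$
d(\rho\star A)=0. \tag{3}
$$

This contains the main theorem of [1] (Theorem 1, restated there as Theorem 6.1), which concludes that (3) holds on an open set $S$ under four assumptions. Assumptions 1 and 3 of [1] give our hypothesis near each point of $S$, with $N=M^-$ and $X=M^+$. Here we use that a bounded singularity at $\infty$ is removable. Since (3) is local, it holds on $S$.

We do not need the other hypotheses of [1]:

- the invariance of $\Gamma$ and $O$ under $\tau\mapsto-\sigma/\tau$;
- the involution $\natural$, the symmetry $\mathcal M^\natural=\mathcal M$, and Assumption 2;
- the differentiability of the factors in $(\rho,v)$, which is Assumption 4.

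### 1.2 Previous proofs

The factorization method goes back to Ward [2] and to Breitenlohner and Maison [3]. I know of two lines of proof.

**The proof in [1].** It rewrites (1) as $X^\natural(-\sigma/\tau)\,M\,X(\tau)$ and differentiates along the branches $\tau=\varphi(\rho,v)$ of the curve $u=\text{const}$. It then solves a second Riemann–Hilbert problem, with poles at $0$ and $\infty$, and identifies the solution using projections at $\tau^2=-\sigma$. This gives the Breitenlohner–Maison linear system. A separate computation [1, Theorem 4.2] derives (3) from that system. Câmara and Cardoso later isolated part of this argument as "$\tau$-invariance" [4]. Their 2026 review [5] quotes the theorem from [1].

**The twistor proof.** This is the simplest earlier argument that I know. It is due to Ward [2] and to Woodhouse and Mason [6]. There is a concise outline in [7, §2.2]; see also [8] and the recent account [9, Appendix A]. Given smooth dependence of the factors on $(\rho,v)$, it has four steps.

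1. Find two vector fields that annihilate $u$.
2. Apply each to the factorization, and use Liouville's theorem for functions with a pole.
3. Identify the resulting coefficients in terms of $M$, obtaining a Lax pair.
4. Expand the compatibility condition of the Lax pair, and reduce it to (3).

### 1.3 What is new

The contribution is the direct proof in Section 2. It borrows step 1: the two components of our operator $D$ are multiples of those vector fields, which go back to Belinski and Zakharov [10]. We choose the multiples so that the logarithmic derivative of the factors has no pole and has an *exact* value at $\tau=0$. Steps 2–4 are then replaced by equating two values of a constant function. There is no linear system to construct, and no commutator, curvature or second derivative to compute.

Relations such as (2) are known as consequences of the linear system. The factor $X$ generates the potentials of the conserved currents [11, §7], and relations between $A$ and $X$ are deduced from the theorem in [4]. The analogue in self-dual Yang–Mills theory is the relation between the $J$- and $K$-matrices [8]. Here (2) is read directly from the factorization and is used to prove the theorem.

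Section 3 proves the regularity that [1] assumes. The perturbation method used there is standard in factorization theory (compare [12]). We give it in full, so that the proof uses only elementary complex analysis and the Neumann series. Section 4 recovers the linear system as a corollary.

## 2. Proof of the theorem

By the identity theorem, (1) holds on all of $O$. We work near a point of $B$ and drop the subscript $q$. By the Lemma in Section 3, we may take $\mathcal M$ to be holomorphic and $N,X$ to be analytic jointly in $(\tau,\rho,v)$. Hence the expansions
$$
X=I+\tau X_1+\cdots\quad\text{at }0,\qquad N=M+\tau^{-1}N_1+\cdots\quad\text{at }\infty
$$
have real-analytic coefficients and can be differentiated term by term.

For a scalar or matrix function $f(\tau,\rho,v)$, define the one-form
$$
Df=\sigma\rho\star df+\frac{\rho}{\tau}\,df+(\partial_\tau f)\,(d\rho+\tau\,dv).
$$
The operator $D$ obeys the product and chain rules. Since
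$$
u_v=1,\qquad \rho u_\rho+\tau u_\tau=-\sigma\rho\tau,\qquad \rho u_\rho-\tau u_\tau=\rho/\tau,
$$
we have
$$
Du=\Big(\sigma\rho+\frac{\rho u_\rho+\tau u_\tau}{\tau}\Big)d\rho+\Big(\frac\rho\tau-\rho u_\rho+\tau u_\tau\Big)dv=0 .
$$
Therefore $D(NX)=\mathcal M'(u)\,Du=0$, that is,
$$
N^{-1}DN=-(DX)X^{-1}\qquad\text{on }O. \tag{4}
$$

The left side of (4) is holomorphic in $\tau$ on $U_-\setminus\{\infty\}$, and the right side is holomorphic on $U_+\setminus\{0\}$. At the two omitted points, the expansions give
$$
\begin{aligned}
DN&=\sigma\rho\star dM+\mathcal O(1/\tau) &&\text{as }\tau\to\infty,\\
DX&=\rho\,dX_1+X_1\,d\rho+\mathcal O(\tau)=d(\rho X_1)+\mathcal O(\tau) &&\text{as }\tau\to0 .
\end{aligned}
$$
So, for each $(\rho,v)$, the two sides of (4) define one holomorphic function of $\tau$ on the whole sphere. By Liouville's theorem, its values at $\infty$ and at $0$ agree:
$$
\sigma\rho\star A=-d(\rho X_1).
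$$
This is (2), and (3) follows because $d^2=0$. $\qquad\blacksquare$

## 3. Regularity is automatic

This section replaces Assumption 4 of [1]. It does not use Section 2.

**Lemma.** *Assume the hypothesis of the Theorem, and let $p\in B$. Then $\mathcal M$ is holomorphic on the open set $u(O,p)$. Moreover, after shrinking $O$ around $\Gamma$, the factors $X$ and $N$ extend to holomorphic functions of $(\tau,q)$, for $\tau$ in $U_+$ and $U_-$ respectively and $q$ near $p$ in $\mathbb C^2$.*

*Proof.* The map $u(\cdot,p)$ is open and $F_p$ is continuous, so $\mathcal M$ is continuous on $u(O,p)$. Away from the two critical values of this map, $\mathcal M$ is locally $F_p\circ u^{-1}$ and so is holomorphic. By continuity, the critical values are removable singularities.

We may assume that $\Gamma$ is smooth and positively oriented. Indeed, we can replace it by the image of the circle $|z|=r$ under a Riemann map of the unit disc onto $\operatorname{int}\Gamma$. For $r$ close to $1$ this changes neither $U_+$ nor $U_-$, and (1) holds on all of $O$ by the identity theorem.

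Now shrink $O$ to an $\varepsilon$-neighbourhood of $\Gamma$ whose closure lies in the original $O$. Let $H$ be the Banach algebra of bounded holomorphic matrix functions on $O$, with the supremum norm. The function $\mathcal M(u(\tau,q))$ is bounded and holomorphic for $\tau\in O$ and complex $q$ near $p$. By Cauchy's estimates, $q\mapsto F_q\in H$ is analytic, meaning that it is a norm-convergent power series in $q-p$.

For $f\in H$ and $\tau\in O$, set
$$
(Pf)(\tau)=\frac{\tau}{2\pi i}\oint_\Gamma\frac{f(z)-f(\tau)}{z-\tau}\,\frac{dz}{z}.
$$
The difference quotient is holomorphic in $\tau$ and has norm at most $2\|f\|/\varepsilon$. This bound is clear if $|z-\tau|\ge\varepsilon$, and it follows from the maximum principle otherwise. So $P$ is a bounded operator on $H$. It has two further properties.

- If $f$ is holomorphic on $U_+$, the residue at $z=0$ gives $Pf=f-f(0)$.
- If $f$ is holomorphic on $U_-$, the integrand is holomorphic outside $\Gamma$ and is $\mathcal O(z^{-2})$ at infinity, so $Pf=0$.

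For $q\in B$ near $p$, put
$$
R_q=X_pX_q^{-1},\qquad E_q=N_p^{-1}(F_q-F_p)X_p^{-1}.
$$
By (1), $R_q+E_qR_q=N_p^{-1}N_q$. Applying $P$ and using $R_q(0)=I$, we get
$$
R_q+P(E_qR_q)=I .
$$
The operator $T_q:f\mapsto P(E_qf)$ on $H$ is analytic in $q$ and vanishes at $q=p$. By the Neumann series, $R_q=(1+T_q)^{-1}I$ is analytic near $p$ as an $H$-valued function. Hence so are $X_q=R_q^{-1}X_p$ and $N_q=F_qX_q^{-1}$.

By the maximum principle, restriction to $O$ identifies the bounded holomorphic functions on $U_\pm$ isometrically with closed subspaces $H_\pm\subset H$. Since $X_q\in H_+$ and $N_q\in H_-$ for real $q$ near $p$, their Taylor coefficients in $q-p$ lie in the same subspaces. The two Taylor series therefore converge uniformly for $\tau$ in $U_+$ and $U_-$ respectively and complex $q$ near $p$. Their sums are the required extensions. $\qquad\blacksquare$

## 4. The linear system as a corollary

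A remark after Theorem 6.1 of [1] adds that $X$ solves the Breitenlohner–Maison linear system. The restatements in [4, 5] include this in the theorem. We did not need it above, but it follows quickly.

**Corollary.** *Work near a point of $B$, with $O$ as in the Lemma. Let $\varphi(\rho,v)$ be a smooth function with values in $U_+\setminus\{0\}$ such that $u(\varphi,\rho,v)$ is constant. Then $\widehat X=X|_{\tau=\varphi}$ satisfies*
$$
\varphi\,(d\widehat X+A\widehat X)=\star\,d\widehat X .
$$

*Proof.* Write $\widehat f=f|_{\tau=\varphi}$. By the chain rule,
$$
(Df)|_{\tau=\varphi}=\rho\,(\sigma\star+\varphi^{-1})\,d\widehat f+(\partial_\tau f)|_{\tau=\varphi}\;\theta,
$$
where $\theta=d\rho+\varphi\,dv-\rho(\sigma\star+\varphi^{-1})\,d\varphi$ does not depend on $f$.

Taking $f=u$ gives $u_\tau\theta=0$. Also $u_\tau\ne0$ at $\tau=\varphi$, because $0=\partial_v\widehat u=1+u_\tau\varphi_v$. Hence $\theta=0$.

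Section 2 showed that both sides of (4) equal $\sigma\rho\star A$, so $DX=-\sigma\rho\,(\star A)X$ on $U_+$. Taking $f=X$ therefore gives
$$
(\sigma\star+\varphi^{-1})\,d\widehat X=-\sigma\,(\star A)\widehat X .
$$
Applying $\varphi\star$ and using $\star^2=-\sigma$ gives the claim. $\qquad\blacksquare$

Shrinking $O$ loses nothing here. The proof of the Lemma works unchanged for any connected open neighbourhood of $\Gamma$ with compact closure in the original $O$, taking $\varepsilon$ to be the distance from $\Gamma$ to its boundary. Such neighbourhoods exhaust the original $O$, so the Corollary holds for the original $U_+$.
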